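\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The Kirillov-Reshetikhin conjecture for arbitrary $q$]{The Kirillov-Reshetikhin conjecture and $T$-systems for arbitrary $q$ and in any characteristic}
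\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all untwisted quantum affine algebras, we extend the Kirillov-Reshetikhin conjecture to every value of $q$ and every ground field. The lattice generated by the highest weight vector in a tensor product of Kirillov-Reshetikhin modules is free over the ring of integral Laurent polynomials in $q$ and the spectral parameters. So all its specializations have the fermionic character. The $T$-system is an exact sequence over $\ZZ[q^{\pm1}]$. From this sequence we derive a product formula for the determinant of the contravariant form of a Kirillov-Reshetikhin module. It determines exactly when the original statement, about simple modules, holds. In particular that statement holds in any characteristic if the order of $q^2$ exceeds an explicit bound, which is sharp.
\end{abstract}

\maketitle

\section{Introduction}

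Let $\Glie$ be a simple Lie algebra and $\U_q(\hat\Glie)$ the corresponding untwisted quantum affine algebra. The Kirillov-Reshetikhin conjecture \cite{KR} expresses the characters of the Kirillov-Reshetikhin modules $W_{k,a}^{(i)}$, and of their tensor products, by fermionic formulas. It is a theorem when $q$ is a complex number which is not a root of unity. The question studied here is what remains true without this hypothesis, when $q$ is any non zero element of any field.

We first review what is known.

For generic $q$, the conjecture was proved by Nakajima in simply-laced types \cite{N2,N3} and by Hernandez in all untwisted types \cite{H06}. They showed that the $q$-characters satisfy the $T$-system, which comes from an exact sequence; the fermionic formulas then follow from \cite{HKOTY,KN}. Di Francesco and Kedem \cite{DK} proved the positive form of these formulas. Later work treats twisted types \cite{H10}, other quantum affinizations \cite{H07}, closed formulas for the $q$-characters \cite{Bi} and arbitrary simple modules (see \cite{FQ} and its references), always for generic $q$.

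For $q=1$ in characteristic $0$, the fermionic formulas describe fusion products of modules over the current algebra \cite{AK,DK,Nao}, and exact sequences for the $Q$-system were constructed in \cite{CV}. For products of fundamental representations one has integral forms with global bases \cite{BN}, and results for $q=1$ in positive characteristic \cite{BMM}.

At complex roots of unity, the simple modules were classified in \cite{CP,FM2}. A Kirillov-Reshetikhin module may then become reducible, and the conjecture in its original form fails. In simply-laced types and characteristic $0$, the characters of the simple modules can be computed one at a time by the algorithm of \cite{N2}; a combinatorial version for all types is in \cite{H04}. Particular specializations are studied in \cite{JM,ALL}. We are not aware of a previous description of the values of $q$ for which the conjecture holds.

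We obtain the following results, uniformly in the type, in $q$ and in the characteristic. The generic case \cite{H06,DK} is used in the proofs.

\medskip

{\it First point: the fermionic formula holds for every $q$.} Treat $q$ and the spectral parameters $a_1,\dots,a_p$ as indeterminates. In a tensor product of $p$ Kirillov-Reshetikhin modules, consider the module generated by the highest weight vector under Lusztig's integral form. We prove that it is free over $\ZZ[q^{\pm1},a_1^{\pm1},\dots,a_p^{\pm1}]$ (Theorem \ref{free}). So every specialization is an $l$-highest weight module with the fermionic character. The problem is to bound the dimension of the special fibers. We use the method of correlation functions of Feigin and Stoyanovsky \cite{FS}, which Ardonne and Kedem \cite{AK} applied to current algebras over $\CC$. To make it work over $\ZZ[q^{\pm1}]$ we determine the graded pieces of a lattice of Hall-Littlewood polynomials. Lattices of this kind, and their specializations, occur in \cite{Ts,JN}.

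{\it Second point: the $T$-system holds for every $q$.} The same bound shows that the $T$-system is an exact sequence of free $\ZZ[q^{\pm1}]$-modules, each generated by its highest weight vector (Theorem \ref{tsyst}).

{\it Third point: the exact range of the original conjecture.} A specialization is simple if and only if its contravariant form is non degenerate. We prove that the determinant of this form is a product, over the monomials of the $q$-character, of explicit powers of the $1-q^j$ (Theorem \ref{det}). This is an analog of Jantzen's formula for Weyl modules \cite{Ja}. The integral $T$-system and the determinant of the $R$-matrix \cite{FM1} give a linearized $Q$-system for the valuations of the determinant. A growth condition in $k$ then singles out the solution, as the convergence condition of \cite{KN} does for the $Q$-system. The exponents are quadratic expressions of the kind used for $t$-analogs of $q$-characters at roots of unity in \cite{N2,H04}.

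\medskip

As an application, let $r^\vee$ be the lacing number, $h^\vee$ the dual Coxeter number and $(r_i)$ the symmetrizer. Over any field, the simple module with the Drinfeld polynomials of $W_{k,a}^{(i)}$ has the predicted character when the order of $q^2$ is larger than $r_i(k-1)+r^\vee h^\vee/2$. If the node $i$ is self-dual and $k\geq2$, this fails when the order equals that number (Corollary \ref{range}).

When the determinant vanishes we obtain a Jantzen sum formula, but we do not compute the character of the simple quotient.

The paper is arranged as follows. Section \ref{back} contains the background and Section \ref{state} the statements. Freeness is proved in Section \ref{sfree}, the exact sequence in Section \ref{sexact} and the determinant formula in Section \ref{sdet}. Section \ref{sform} gives the explicit consequences.

\section{Background}\label{back}

\subsection{Cartan matrix}

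Let $C=(C_{i,j})_{i,j\in I}$ be the Cartan matrix of $\Glie$, with $\alpha_j(\alpha_i^\vee)=C_{i,j}$. Let $r_i$ be the coprime positive integers such that $B_{i,j}=r_iC_{i,j}$ is symmetric, so that $r^\vee=\max r_i$. The fundamental weights are denoted by $\Lambda_i$, and $i^*$ is defined by $\Lambda_{i^*}=-w_0\Lambda_i$. We put $\hat I=I\sqcup\{0\}$ and $\NN=\ZZ_{\geq0}$.

From now on $q$ is an indeterminate, $q_i=q^{r_i}$, $\A=\ZZ[q^{\pm1}]$ and $\KK=\QQ(q)$. A value of $q$ in a field $\FF$ is denoted by $\eps\in\FF^*$. The sign $\doteq$ means equality up to a unit.

\subsection{Quantum loop algebras and integral forms}

Let $\U$ be the quantum loop algebra over $\KK$. It has Chevalley generators $e_j,f_j,k_j^{\pm1}$ ($j\in\hat I$), with
$$\Delta(e_j)=e_j\otimes1+k_j\otimes e_j,\qquad \Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j,$$
and Drinfeld generators $x_{i,r}^\pm,h_{i,r},k_i^{\pm1}$ ($i\in I$). It is graded by the root lattice of $\Glie$ (the weight) and by $\ZZ$ (the degree), with $\deg x_{i,r}^\pm=r$ and $\deg e_0=1=-\deg f_0$. We write $x_{i,r}=x_{i,r}^-$ and $x_i(u)=\sum_{r\in\ZZ}x_{i,r}u^r$. Then
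\begin{equation}\label{quad}
(u'-q^{-B_{i,j}}u)\,x_i(u)x_j(u')=-(u-q^{-B_{i,j}}u')\,x_j(u')x_i(u).
\end{equation}

Lusztig's form $\U_\A$ is the Hopf $\A$-subalgebra generated by the $k_j^{\pm1}$ and the divided powers $e_j^{(n)},f_j^{(n)}$. Let $\B^\pm$ be its intersections with the two Borel subalgebras. Let $\X$ (resp. $\X^+$) be the $\A$-algebra generated by the divided powers of the $x_{i,r}$ (resp. $x^+_{i,r}$). We define $\X_{\geq c}$ and $\X_{\leq c}$ by restricting $r$. The following facts are standard.

\begin{itemize}
\item[(U1)] Multiplication identifies $\U_\A$ with the tensor product of the algebra generated by the $f_j^{(n)}$ ($j\in\hat I$) and of $\B^+$. The analog with $j\in I$ holds for the subalgebra $\mathcal P$ generated by $\B^+$ and the $f_i^{(n)}$, $i\in I$ \cite{Lu}.
\item[(U2)] We have $\X_{\geq1}\subset\B^+$ and $\X_{\leq0}\subset\B^-$ \cite{Be}. Hence $\X_{\geq0}\subset\mathcal P$.
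\item[(U3)] We have $\U_\A=\X\,\U^0_\A\,\X^+$. Here $\U_\A^0$ is generated by the $k_i^{\pm1}$, Lusztig's binomials in the $k_i$, and the coefficients of the two series whose eigenvalues on a highest weight vector are the Drinfeld polynomials and their reciprocals.
\end{itemize}

Property (U3) is \cite[Proposition 6.1]{CP}, written there over $\CC[q^{\pm1}]$; see \cite{BCP,N1} for integer coefficients. The commutation rules it needs are of type $A_1$, except for conjugation of the divided powers by the two series. That conjugation is integral in all types: in the notation of Section \ref{prel}, it multiplies the argument of $x_i[g]$ by a symmetric series with coefficients in $\A$.

All modules and submodules are graded by the weight lattice. There is an anti-involution $\psi$ of $\U$ which exchanges $x_{i,r}^+$ and $x_{i,r}^-$ and fixes the $h_{i,r}$ and the $k_i$. An $l$-highest weight module with generator $\xi$ has a unique symmetric bilinear form such that $(ux,y)=(x,\psi(u)y)$ and $(\xi,\xi)=1$. This is the contravariant form. Its radical is the maximal proper submodule.

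\subsection{Finite dimensional representations for generic $q$}

The results of this subsection are usually stated over $\CC$. They apply to finitely generated extensions of $\KK$, since these embed in $\CC$.

We use the $q$-characters $\chi_q$ and the monomials $Y_{i,a}$, $A_{i,a}$ of \cite{FR,H06}. The weight of a monomial $m$ is $\omega(m)$. We write $m\in V$ when $m$ occurs in $\chi_q(V)$. \emph{Sums and products over $m\in V$ are taken with multiplicities.}

The Kirillov-Reshetikhin module $W_{k,a}^{(i)}$ is the simple module with highest monomial $m_{k,a}^{(i)}=Y_{i,a}Y_{i,aq_i^2}\cdots Y_{i,aq_i^{2k-2}}$. Its dual is $W^{(i^*)}_{k,ca}$ for a unit $c\in\A$ which depends only on $\Glie$. Let $\Qc_k^{(i)}=e^{-k\Lambda_i}\chi(W_{k,a}^{(i)})$ be its normalized character. Let $S_k^{(i)}$ be the tensor product, over the neighbors $j$ of $i$, of
$$W^{(j)}_{k,q_i}\ \text{ if }r_j=r_i,\qquad W^{(j)}_{r_ik,q}\ \text{ if }r_j<r_i,\qquad \bigotimes_{c=0}^{r_j-1}W^{(j)}_{\lceil (k-c)/r_j\rceil,\,q^{2c+1}}\ \text{ if }r_j>r_i.$$

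\begin{thm}[{\cite[Theorems 3.3, 3.4, 6.1, Lemmas 4.4, 5.8]{H06}}]\label{her}
Let $i\in I$ and $k\geq1$.

(1) The modules $S_k^{(i)}$ and $W^{(i)}_{k+1,1}\otimes W^{(i)}_{k-1,q_i^2}$ are simple, the first one has highest weight $2k\Lambda_i-k\alpha_i$, and
$$\chi_q(W^{(i)}_{k,1})\chi_q(W^{(i)}_{k,q_i^2})=\chi_q(W^{(i)}_{k+1,1})\chi_q(W^{(i)}_{k-1,q_i^2})+\chi_q(S_k^{(i)}).$$

(2) Every monomial of $W_{k,a}^{(i)}$ other than $m_{k,a}^{(i)}$ is the product of $m_{k,a}^{(i)}A^{-1}_{i,aq_i^{2k-1}}$ and of some factors $A_{j,b}^{-1}$.

(3) The polynomial $\chi_q(W^{(i)}_{k+1,a})-Y_{i,a}\chi_q(W^{(i)}_{k,aq_i^2})$ has non negative coefficients, and $\Qc_k^{(i)}$ converges as a formal power series when $k\to\infty$.
\end{thm}

Let $\nu=(\nu_k^{(i)})$ and $N=(N_k^{(i)})$ be finitely supported families in $\NN$, indexed by $i\in I$ and $k\geq1$. Put $\lambda=\sum k\nu_k^{(i)}\Lambda_i$ and
$$\gamma_k^{(i)}=\sum_l\min(k,l)\nu_l^{(i)},\qquad \kappa_{i,j}(k,l)=\min(|C_{j,i}|k,|C_{i,j}|l),$$
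$$P_k^{(i)}=\gamma_k^{(i)}-2\sum_l\min(k,l)N_l^{(i)}+\sum_{j\neq i}\sum_l\kappa_{i,j}(k,l)N_l^{(j)}.$$
For a dominant weight $\mu$ let
$$\mathsf M(\nu,\mu)=\sum_N\prod_{i,k}\binom{P_k^{(i)}+N_k^{(i)}}{N_k^{(i)}},$$
where the sum is over the $N$ such that $\sum kN_k^{(i)}\alpha_i=\lambda-\mu$ and all $P_k^{(i)}\geq0$. Let $\chi_\mu$ be the Weyl character.

\begin{thm}[\cite{H06,HKOTY,DK}]\label{ferm}
We have $\prod_{i,k}\chi(W_{k,1}^{(i)})^{\nu_k^{(i)}}=\sum_\mu\mathsf M(\nu,\mu)\chi_\mu$.
\end{thm}

\section{The Kirillov-Reshetikhin conjecture and $T$-system for arbitrary $q$}\label{state}

\subsection{The fermionic formula}

Let $\bk=((i_1,k_1),\dots,(i_p,k_p))$, and let $\nu_k^{(i)}$ be the number of occurrences of $(i,k)$ in $\bk$. Put $R=\A[a_1^{\pm1},\dots,a_p^{\pm1}]$. Over the fraction field of $R$, the module $W_\bk=\bigotimes_sW^{(i_s)}_{k_s,a_s}$ is simple. Let $\xi$ be a highest weight vector.

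\begin{defi}
We set $\WW_\bk=R\,\U_\A\,\xi\subset W_\bk$.
\end{defi}

This $R$-module is torsion free. As $R$ is not principal, this does not prevent its fibers from being too large.

\begin{thm}[The fermionic formula]\label{free}
The weight spaces of $\WW_\bk$ are free $R$-modules. For any field $\FF$ and any values of $q,a_1,\dots,a_p$ in $\FF^*$, the $l$-highest weight module $\WW_\bk\otimes_R\FF$ has character $\sum_\mu\mathsf M(\nu,\mu)\chi_\mu$. Its restriction to the quantum group of $\Glie$ has a filtration by Weyl modules, with multiplicities $\mathsf M(\nu,\mu)$.
\end{thm}

\subsection{$T$-system}

When the $a_s$ are specialized to powers of $q$, we denote $\WW_\bk\otimes_R\A$ by $\WW^{(i_1)}_{k_1,a_1}*\cdots*\WW^{(i_p)}_{k_p,a_p}$. Factors with $k_s=0$ are omitted. Let $\mathbb S_k^{(i)}$ be the module obtained in this way from the factors of $S_k^{(i)}$.

\begin{thm}[The $T$-system]\label{tsyst}
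There is an exact sequence of $\U_\A$-modules
$$0\to\mathbb S_k^{(i)}\to\WW^{(i)}_{k,1}*\WW^{(i)}_{k,q_i^2}\to\WW^{(i)}_{k+1,1}*\WW^{(i)}_{k-1,q_i^2}\to0.$$
Its terms are free over $\A$, so it remains exact after any specialization.
\end{thm}

An arbitrary spectral parameter is obtained by twisting with the degree.

\subsection{The determinant formula}

Let $m$ be a monomial of a module whose highest monomial is $m_0=\prod Y_{j,q^c}^{w_{j,c}}$, and write $m=m_0\prod A_{j,q^c}^{-v_{j,c}}$. With a new variable $\zeta$, put $w_j=\sum_cw_{j,c}\zeta^c$ and $v_j=\sum_cv_{j,c}\zeta^c$. A bar denotes the substitution $\zeta\mapsto\zeta^{-1}$. If $m'$ is a second monomial, with data $m_0',w',v'$, we set
\begin{equation}\label{defN}
\N(m,m')=\sum_{j\in I}(\zeta^{r_j}-\zeta^{-r_j})(w_j\bar v'_j+v_j\bar w'_j)-\sum_{j,l\in I}(\zeta^{B_{j,l}}-\zeta^{-B_{j,l}})v_j\bar v'_l .
\end{equation}
Let $\N_c(m,m')$ be the coefficient of $\zeta^c$, and define
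$$D(m)=\prod_{c>0}(1-q^c)^{\N_c(m,m)}\in\KK .$$
Let $G^{(i)}_{k,\mu}\in\A$ be the determinant of the contravariant form in an $\A$-basis of the weight space of weight $\mu$ of $\WW^{(i)}_{k,1}$.

\begin{thm}[The determinant formula]\label{det}
We have
$$G^{(i)}_{k,\mu}\doteq\prod_{m\in W^{(i)}_{k,1},\ \omega(m)=\mu}D(m).$$
\end{thm}

Proposition \ref{prod} extends the formula to all the modules $\WW_\bk$.

Now let $\FF$ be a field and $\eps\in\FF^*$, and let $\ell\leq\infty$ be the order of $\eps^2$. Let $L^{(i)}_k(\eps)$ be the simple quotient of $\WW^{(i)}_{k,1}\otimes_\A\FF$. It is the simple module with the Drinfeld polynomials of $W^{(i)}_{k,1}$ at $q=\eps$. We say that \emph{the conjecture holds for $(i,k)$ at $\eps$} if $L_k^{(i)}(\eps)$ has the same character as $W_{k,1}^{(i)}$, that is, if $\WW^{(i)}_{k,1}\otimes_\A\FF$ is simple. For such pairs the simple modules themselves satisfy the fermionic formulas and the $T$-system. Put
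$$\Theta^{(i)}_k(n)=\sum_{m\in W^{(i)}_{k,1}}\ \sum_{c\geq1}\N_{2cn}(m,m)\qquad(n\geq1).$$

\begin{cor}\label{crit}
The integers $\Theta_k^{(i)}(n)$ are non negative. Suppose that $\ell<\infty$. In characteristic $0$, the conjecture holds for $(i,k)$ at $\eps$ if and only if $\Theta^{(i)}_k(\ell)=0$. In characteristic $p>0$, it holds if and only if $\Theta^{(i)}_k(\ell p^c)=0$ for all $c\geq0$.
\end{cor}

\begin{cor}\label{range}
Let $\FF$ be of any characteristic.

(1) If $\ell>r_i(k-1)+r^\vee h^\vee/2$, the conjecture holds for $(i,k)$ at $\eps$. This includes the case $\ell=\infty$.

(2) If $\ell=r_i(k-1)+r^\vee h^\vee/2$, $i=i^*$ and $k\geq2$, it does not hold.

(3) Let $L\geq7$ and $\ell\geq2$. The conjecture holds at $\eps$ for all $(i,k)$ such that $r_ik\leq L$ if and only if $\ell\geq L+\lfloor r^\vee h^\vee/2\rfloor$.
\end{cor}

\section{The modules $\WW_\bk$ are free}\label{sfree}

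\subsection{Preliminary results}\label{prel}

In this subsection $i\in I$ is fixed and $t=q_i^{-2}$. Let $\Sy_n\subset\A[y_1^{\pm1},\dots,y_n^{\pm1}]$ be the ring of symmetric Laurent polynomials. For a Laurent polynomial $g$ over $\A$ put
$$\Sigma(g)=\sum_{\sigma\in\mathfrak S_n}\sigma\Big(g\prod_{a<b}\frac{y_a-ty_b}{y_a-y_b}\Big).$$
The image $J_n$ of $\Sigma$ is an ideal of $\Sy_n$. Let $c_n=\prod_{a=1}^n\frac{1-t^a}{1-t}$. For $\rho=(\rho_1\geq\dots\geq\rho_n)\in\ZZ^n$, let $c_\rho$ be the product of the $c_d$, where $d$ runs over the multiplicities of the entries of $\rho$. Put $\mathsf n(\rho)=\sum(a-1)\rho_a$ and $\mathsf R_\rho=\Sigma(y^\rho)$. The $\mathsf P_\rho=\mathsf R_\rho/c_\rho$ are the Hall-Littlewood polynomials.

We use their standard properties \cite{Mac}. The $\mathsf R_\rho$ form a basis of $J_n$ and the $\mathsf P_\rho$ a basis of $\Sy_n$. If $\mathsf h_d$ is the complete symmetric polynomial, then
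\begin{equation}\label{hl}
\mathsf R_\rho(z,tz,\dots,t^{n-1}z)=c_n\,t^{\mathsf n(\rho)}z^{|\rho|},\qquad\sum_{\rho_n\geq0,\ |\rho|=d}t^{\mathsf n(\rho)}\mathsf P_\rho=\mathsf h_d.
\end{equation}
Orthogonality says that, for any $\tau\in\ZZ^n$, the coefficient of $\mathsf P_\rho$ in $\Sigma(y^\tau)$ is the coefficient of $y^\tau$ in the series $\mathsf R_\rho\prod_{a<b}\frac{1-y_b/y_a}{1-ty_b/y_a}$.

The $\Sigma(y^\tau)$ and the products $x_{i,\tau_n}\cdots x_{i,\tau_1}$ obey the same straightening relations, given by (\ref{quad}). So there is a linear map $g\mapsto x_i[g]$ from $\Sy_n\otimes\KK$ to $\U$ such that $x_i[\Sigma(y^\tau)]=x_{i,\tau_n}\cdots x_{i,\tau_1}$. The element $x_i^{(\rho)}=x_i[\mathsf P_\rho]$ is, up to a power of $q$, a product of divided powers with increasing indices. In particular $x_i[\Sy_n]\subset\X$. Orthogonality now reads
\begin{equation}\label{block}
x_i(y_n)\cdots x_i(y_1)=X_{i,n}(y)\prod_{a<b}\frac{1-y_b/y_a}{1-ty_b/y_a},\qquad X_{i,n}(y)=\sum_\rho\mathsf R_\rho(y)\,x_i^{(\rho)}.
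\end{equation}

\begin{lem}\label{split}
For $0\leq d\leq n$ we have $J_n\subset J_d\otimes J_{n-d}$.
\end{lem}

\begin{proof}
Group the terms of $\Sigma(g)$ according to the cosets of $\mathfrak S_d\times\mathfrak S_{n-d}$. This shows that $\Sigma(g)\prod_{a\leq d<b}(y_a-y_b)$ lies in $J_d\otimes J_{n-d}$, which is a bigraded ideal of $\Sy_d\otimes\Sy_{n-d}$. Expand the inverse of the product in powers of the $y_b/y_a$. Its bihomogeneous components lie in $\Sy_d\otimes\Sy_{n-d}$. So each bihomogeneous component of $\Sigma(g)$ lies in the ideal.
\end{proof}

A \emph{string} of length $k$ and base $z$ is the sequence $z,tz,\dots,t^{k-1}z$. Let $\pi$ be a partition of $n$. For $f\in J_n$, substitute for the variables the strings of lengths $\pi_1,\pi_2,\dots$ and bases $z_1,z_2,\dots$, and divide by $\prod_sc_{\pi_s}$. Call the result $s_\pi(f)$. By Lemma \ref{split} and (\ref{hl}), it belongs to the ring $\Sy_\pi$ of Laurent polynomials over $\A$ in the $z_s$ which are symmetric in the bases of strings of equal length. Put
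$$\Delta_\pi=\prod_{s<s'}\ \prod_{c=0}^{\pi_{s'}-1}(t^cz_{s'}-t^{-1}z_s)(t^cz_{s'}-t^{\pi_s}z_s).$$
For $\pi_s=\pi_{s'}=k$, the inner product is a unit times $\prod_{c=1}^k(z_{s'}-t^cz_s)(z_{s'}-t^{-c}z_s)$. So $\Delta_\pi\in\Sy_\pi$. We order partitions lexicographically, and we let $J_n^{\pi}$ be the intersection of the kernels of the $s_{\pi'}$ with $\pi'>\pi$.

\begin{lem}\label{gordon}
We have $s_\pi(J_n^\pi)=\Delta_\pi\Sy_\pi$.
\end{lem}

\begin{proof}
Let $f\in J_n^\pi$. Substitute only the first $s$ strings. If one of the remaining variables is set equal to $t^{-1}z_s$ or to $t^{\pi_s}z_s$, we obtain the substitution attached to the partition with parts $\pi_1,\dots,\pi_{s-1},\pi_s+1,1,\dots,1$. This partition is larger than $\pi$, so the result is $0$. Hence the partially specialized polynomial is divisible by the product of the $(y-t^{-1}z_s)(y-t^{\pi_s}z_s)$ over all remaining variables $y$. After the complete substitution, the factors obtained for different $s$ are coprime. So $\Delta_\pi$ divides $s_\pi(f)$ over $\KK$, and over $\A$ by Gauss' lemma.

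Conversely, split the variables into consecutive groups whose sizes are the lengths of the columns of $\pi$. Write $a\sim b$ if $y_a$ and $y_b$ are in the same column, and $a\prec b$ if the column of $y_a$ comes first. For $g$ symmetric in each column, let $f_g$ be the sum, over all distributions of the variables into the columns, of
$$g\prod_{a\sim b,\ a\neq b}(y_a-ty_b)\prod_{a\prec b}\frac{y_a-ty_b}{y_a-y_b}.$$
If $y^\delta$ is the product of the staircase monomials of the columns, then
$$f_g=\Sigma\Big(g\,y^\delta\prod_{a\sim b,\ a<b}(y_b-ty_a)\Big)\in J_n.$$
Substitute strings of type $\pi'$. A term vanishes unless each string runs through strictly increasing columns. This forces $\pi'\leq\pi$ for the dominance order, so $f_g\in J_n^\pi$. For $\pi'=\pi$ one term survives, in which $t^{c-1}z_s$ lies in the column $c$.

In this term, the pairs inside the string $s$ contribute $c_{\pi_s}$. Let $s<s'$ and let $y$ be the element of the string $s'$ in the column $c$. The pairs formed by $y$ and the elements of the string $s$ contribute
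$$t^{c-1}\frac{t^{-1}z_s-y}{t^{c-2}z_s-y}\cdot(t^{c-1}z_s-ty)(y-t^cz_s)\cdot\frac{y-t^{\pi_s}z_s}{y-t^cz_s}=-t^c(y-t^{-1}z_s)(y-t^{\pi_s}z_s).$$
So $s_\pi(f_g)$ is a unit times $\Delta_\pi$ times the value of $g$. These values form the ring generated by the symmetric Laurent polynomials in each of the sets $\{z_s\mid\pi_s\geq c\}$, and this ring is $\Sy_\pi$.
\end{proof}

The map $s_{(1^n)}$ is injective. So the $J_n^\pi$ form a finite filtration of $J_n$ whose quotients $\Delta_\pi\Sy_\pi$ are free over $\A$. Therefore this filtration is compatible with any specialization of $\A$.

We set $H^{(i)}_{k,d}=x_i[\mathsf h_d(y_1,\dots,y_k)]$ for $k\geq1$ and $d\geq0$. By (\ref{hl}) it lies in $\X_{\geq0}$.

\begin{lem}\label{rel}
(1) The $R$-module $\WW_\bk$ is finitely generated, and $\WW_\bk=R\X_{\geq1}\xi=R\X_{\leq0}\xi$.

(2) If $d+k>\gamma_k^{(i)}$, then $H^{(i)}_{k,d}\,\xi\in\sum_{d'<d}R\,H^{(i)}_{k,d'}\,\xi$.
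\end{lem}

\begin{proof}
(1) By (U3) we have $\WW_\bk=R\X\xi$, with top weight space $R\xi$. So the contravariant form takes values in $R$ on $\WW_\bk$. As it is non degenerate on $W_\bk$ and $R$ is noetherian, $\WW_\bk$ is finitely generated. Hence $\WW_\bk=R\X_{\geq-c}\xi=R\X_{\leq c}\xi$ for large $c$. The automorphism $x_{j,r}^\pm\mapsto x^\pm_{j,r\mp1}$ of $\U$ fixes the $h_{j,r}$ and the $k_j$. So it induces a bijection of the simple module $W_\bk$ which fixes $\xi$ and preserves $\WW_\bk$. Its powers give the result.

(2) The monomials of $W_\bk$ of weight $\lambda-k\alpha_i$ are obtained as follows. For each $s$ such that $i_s=i$, choose $0\leq l_s\leq k_s$, with $\sum l_s=k$. Then multiply the highest monomial by the $A_{i,b}^{-1}$, where $b$ runs over the set
$$E=\{a_sq_i^{2k_s-1-2c}\mid i_s=i,\ 0\leq c<l_s\}.$$
These monomials are distinct. The commutator with $h_{i,r}$ multiplies the argument of $x_i[g]$ by a non zero multiple of the power sum $\sum y_a^r$. So the weight space is a cyclic semi-simple module over the symmetric Laurent polynomials, whose characters are the evaluations at the sets $E$. Thus $x_i[g]\xi=0$ if $g$ vanishes at all these sets.

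Let $p(u)$ be the product of the $1-ua_sq_i^{2k_s-1-2c}$ for $i_s=i$ and $0\leq c<\min(k,k_s)$. It has degree $\gamma_k^{(i)}$. At each set $E$, the series
$$p(u)\sum_d\mathsf h_du^d=p(u)\prod_a(1-uy_a)^{-1}$$
is a polynomial of degree $\gamma_k^{(i)}-k$. Its higher coefficients give the relations.
\end{proof}

\subsection{Correlation functions}

Let $\bar1$ be the class of $1$ in the right $\U$-module $\U/\sum_{j\in\hat I}f_j\U$, and put $\V=\bar1\X$. This is a torsion free $\A$-module, graded by weight and degree. Let $\V_\beta$ be its part of weight $-\beta$, where $\beta=\sum n_i\alpha_i$. The quotient is isomorphic to $\B^+\otimes\KK$, so for $\beta\neq0$ all degrees in $\V_\beta$ are positive. Such projections of products of currents are used in \cite{EKP}.

Take $n_i$ variables of color $i$ for each $i$, and list them in any order $u_1,\dots,u_n$, with colors $j_1,\dots,j_n$. By (\ref{quad}), the series
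$$\bar1\,x_{j_1}(u_1)\cdots x_{j_n}(u_n)\prod_{a<b}(u_b-q^{-B_{j_a,j_b}}u_a)$$
is alternating in the pairs $(j_a,u_a)$. It contains only positive powers of $u_1$, hence of each variable. So its homogeneous components are polynomials. Dividing by the Vandermonde determinant of each color, we obtain a series $F$ with coefficients in $\V_\beta$, symmetric in each color, such that
$$\bar1\,x_{j_1}(u_1)\cdots x_{j_n}(u_n)=\pm F\prod_{a<b}\frac{(u_b-u_a)^{\delta_{j_a,j_b}}}{u_b-q^{-B_{j_a,j_b}}u_a}.$$
The fractions are expanded in powers of the $u_a/u_b$. This is the right expansion because, on the left side, the partial sums of the exponents are positive.

Now cut the list into consecutive blocks $y^1,\dots,y^d$, each of a single color. By (\ref{block}),
\begin{equation}\label{corr}
\bar1\,X(y^1)\cdots X(y^d)=\pm F\,\Omega,
\end{equation}
where $\Omega$ is the product of the above fractions over the pairs lying in different blocks. Grade by the degree in each block. The components of $\Omega^{\pm1}$ are Laurent polynomials over $\A$, symmetric in each block, and each component of (\ref{corr}) involves finite sums only.

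Let $J_\beta=\bigotimes_iJ_{n_i}$, where the factor $i$ is defined with $t=q_i^{-2}$. We still denote its basis by $(\mathsf R_\rho)$.

\begin{lem}\label{func}
(1) We have $F=\sum_\rho\mathsf R_\rho\,\eta_\rho$, where the $\eta_\rho$ belong to $\V_\beta$ and span it over $\A$.

(2) Let $i\neq j$ and $c=-C_{i,j}$. Then $F$ vanishes when $c+1$ variables of color $i$ form a string of base $z$ and a variable of color $j$ equals $q_i^{-c}z$.
\end{lem}

\begin{proof}
(1) Use (\ref{corr}) with one block for each color. Then $\Omega^{-1}$ is a polynomial, symmetric in each color, and the components of the left side lie in $J_\beta\otimes\V_\beta$. This gives the expansion of $F$.

Now take arbitrary blocks. By Lemma \ref{split}, the right side of (\ref{corr}) can be expanded in the products $\mathsf R_{\rho^1}(y^1)\cdots\mathsf R_{\rho^d}(y^d)$, with coefficients in $\sum_\rho\A\eta_\rho$. On the left side these coefficients are the elements $\bar1x^{(\rho^1)}\cdots x^{(\rho^d)}$. They span $\V_\beta$ when the blocks vary.

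(2) These are the wheel conditions. Enriquez \cite[Section 3]{En} deduces them, for correlation functions of the above form, from the Serre relations and an identity of distributions. For type $G_2$ that identity is proved in \cite{DJ}.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{bound}
Let $\FF$ be a field and an $\A$-algebra. Let $M$ be a finite dimensional $\U_\A\otimes\FF$-module such that $M=\FF\X_{\geq0}\xi$, with $\xi$ of weight $\lambda$. Suppose that
\begin{equation}\label{hyp}
H^{(i)}_{k,d}\,\xi\in\sum_{d'<d}\FF H^{(i)}_{k,d'}\,\xi\qquad\text{whenever }d+k>\gamma_k^{(i)}.
\end{equation}
Then, as a module over the quantum group of $\Glie$, $M$ has a filtration by quotients of Weyl modules in which the highest weight $\mu$ occurs at most $\mathsf M(\nu,\mu)$ times. In particular $\dim M\leq\dim W_\bk$.
\end{prop}

\begin{proof}
{\it Step 1: coinvariants.} Let $\overline M$ be the quotient of $M$ by the sum of the $f_i^{(n)}M$, for $i\in I$ and $n\geq1$. If $\mu$ is a maximal weight of $M$, then $M_\mu$ generates, under the quantum group of $\Glie$, a quotient $M'$ of a sum of $\dim M_\mu$ Weyl modules. (The Weyl modules are universal and have the Weyl character over any $\A$-algebra, by the theory of canonical bases \cite{Lu}.) Moreover $M_\mu=\overline M_\mu$ and $\overline{M/M'}=\overline M/\overline M_\mu$. By induction and Theorem \ref{ferm}, it suffices to prove that $\dim\overline M_\mu\leq\mathsf M(\nu,\mu)$ for each dominant weight $\mu=\lambda-\beta$.

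{\it Step 2: linear forms on $\V_\beta$.} Let $\pr:\U_\A\to\B^+$ be the projection given by (U1). Then $\pr(u)$ depends only on $\bar1u$. Define $\theta:\V\otimes\FF\to\overline M$ by sending $\bar1u$ to the class of $\pr(u)\xi$. Let $u\in\X$ and $u'\in\X_{\geq0}$. We have $\bar1uu'=\bar1\pr(u)u'$ and $\pr(u)u'\in\mathcal P$. By the second part of (U1), $\theta(\bar1uu')$ is the class of $\pr(u)u'\xi$. Hence $\theta$ is surjective, and $\theta(\bar1uu')$ depends linearly on $u'\xi$.

Filter $\overline M_\mu$ by the images of the parts of degree at most $D$ of $\V_\beta\otimes\FF$. A linear form on the $D$-th quotient gives an $\A$-linear map $\phi:\V_\beta\to\FF$ supported in degree $D$. By (\ref{hyp}),
\begin{equation}\label{kill}
\phi\text{ vanishes on }\V H^{(i)}_{k,d}\cap\V_\beta\quad\text{whenever }d+k>\gamma_k^{(i)}.
\end{equation}
Let $\Phi$ be the span of the homogeneous maps which satisfy (\ref{kill}). Then $\dim\overline M_\mu\leq\dim\Phi$. By Lemma \ref{func} (1), the map $\phi\mapsto f_\phi=\sum_\rho\mathsf R_\rho\otimes\phi(\eta_\rho)$ embeds $\Phi$ in $J_\beta\otimes\FF$.

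{\it Step 3: degree bounds.} Let $\pi=(\pi^i)_{i\in I}$, where $\pi^i$ is a partition of $n_i$ with $N_k^{(i)}$ parts equal to $k$. We form $s_\pi$, $\Delta_\pi$ and $\Sy_\pi$ by taking products over the colors. Put
$$Z_k^{(i)}(z)=\sum_{\rho_1\geq\dots\geq\rho_k}t^{\mathsf n(\rho)}x_i^{(\rho)}z^{|\rho|}.$$
Use (\ref{corr}) with one block for each string, in any order. By (\ref{hl}),
\begin{equation}\label{strings}
s_\pi(f_\phi)=\pm\,\phi\big(\bar1\,Z(z_1)Z(z_2)\cdots\big)\,\Omega^{-1}.
\end{equation}
Fix a string of color $i$, length $k$ and base $z$, and let $e=k\sum_{j\neq i}n_j$.

Put this string first. Then $\Omega^{-1}$ is a power series in $z$. We have $\bar1x_i^{(\rho)}=0$ unless all entries of $\rho$ are positive. So the exponents of $z$ in $s_\pi(f_\phi)$ are at least $k$.

Put this string last. Then $z^{-e}\Omega^{-1}$ is a power series in $z^{-1}$. Write $\rho=(\rho',\rho'')$, where $\rho'$ consists of the $k'$ non negative entries. We have
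$$x_i^{(\rho)}=x_i^{(\rho'')}x_i^{(\rho')},\qquad\mathsf n(\rho)=\mathsf n(\rho')+\mathsf n(\rho'')+k'|\rho''|.$$
Summing over $\rho'$ and using (\ref{hl}), we see that the coefficient of $z^d$ in $Z_k^{(i)}(z)$ is a sum of left multiples of elements $H^{(i)}_{k',d'}$ with $d'+k'\geq d+k$. If $d+k>\gamma_k^{(i)}$, then $k'\geq1$ and $d'+k'>\gamma^{(i)}_{k'}$, so these terms vanish in (\ref{strings}) by (\ref{kill}). Hence the exponents of $z$ in $s_\pi(f_\phi)$ are at most $\gamma_k^{(i)}-k+e$.

{\it Step 4: divisibility.} Consider a string of color $i$ and length $k$, and a string of color $j\neq i$ and length $l$. Substitute the first one in $F$. By Lemma \ref{func} (2), each of the $l$ variables of color $j$ gives at least $k-|C_{i,j}|$ linear factors, and all these factors are distinct. Substituting the second string, we get at least $kl-|C_{i,j}|l$ factors of the form $z-q^cz'$ in the two bases, counted with multiplicity. The roles of the strings can be exchanged. So we get at least $kl-\kappa_{i,j}(k,l)$ factors, and we choose them to depend only on $i,k,j,l$.

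Let $\Gamma\in\Sy_\pi$ be the product of these factors over all pairs of strings of different colors. By (\ref{hl}) and Lemma \ref{split}, $s_\pi(F)$ has coefficients in $\V_\beta$. The factors are monic, so its quotient by $\Gamma$ also has coefficients in $\V_\beta$. Thus $\Gamma$ divides $s_\pi(f_\phi)$ over $\FF$.

{\it Step 5: counting.} By Lemma \ref{gordon}, $J_\beta\otimes\FF$ has a finite filtration indexed by the tuples $\pi$, in lexicographic order. The map $s_\pi$ identifies the corresponding quotient with $\Delta_\pi(\Sy_\pi\otimes\FF)$. Suppose that $f_\phi$ lies in the term indexed by $\pi$. The polynomials $\Gamma$ and $\Delta_\pi$ are coprime over $\FF$, as their factors involve different pairs of variables. So $s_\pi(f_\phi)=\Gamma\Delta_\pi g$ with $g\in\Sy_\pi\otimes\FF$. For the variable $z$ of Step 3 we have
$$\deg_z\Delta_\pi=2\sum_l\min(k,l)N_l^{(i)}-2k,\qquad e-\deg_z\Gamma\leq\sum_{j\neq i}\sum_l\kappa_{i,j}(k,l)N_l^{(j)}.$$
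So the exponents of $z$ in $g$ lie between $k$ and $k+P_k^{(i)}$. The space of such symmetric polynomials $g$ is zero unless $P_k^{(i)}\geq0$ whenever $N_k^{(i)}>0$. In that case its dimension is $\prod\binom{P_k^{(i)}+N_k^{(i)}}{N_k^{(i)}}$.

Finally, the function $k\mapsto P_k^{(i)}$ vanishes at $0$, equals $\mu(\alpha_i^\vee)\geq0$ for large $k$, and is concave on each interval whose interior contains no $k$ with $N_k^{(i)}>0$. So the condition above implies that all the $P_k^{(i)}$ are non negative. Summing over $\pi$, we get $\dim\Phi\leq\mathsf M(\nu,\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{free}}

By Lemma \ref{rel}, Proposition \ref{bound} applies to the fiber of $\WW_\bk$ at any maximal ideal of $R$. So the dimension of each fiber is at most the rank of $\WW_\bk$. As $R$ is a domain and $\WW_\bk$ is finitely generated, Nakayama's lemma shows that $\WW_\bk$ is projective. Its weight spaces are free, because finitely generated projective modules over $R$ are free \cite{Sw}.

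Every specialization therefore has the character given by Theorem \ref{ferm}. All the inequalities of Proposition \ref{bound} are then equalities, so the subquotients of the filtration are Weyl modules with the stated multiplicities.\qed

\section{Exact sequence}\label{sexact}

We prove Theorem \ref{tsyst}. Denote the middle term by $\WW$ and the right term by $\WW'$. By Theorem \ref{free}, the three terms are free over $\A$. After extension to $\KK$, their $q$-characters are the three terms of Theorem \ref{her} (1). So $\WW'\otimes\KK$ and $\mathbb S_k^{(i)}\otimes\KK$ are simple, and the first one is the simple quotient of $\WW\otimes\KK$. The quotient map sends $\WW=\U_\A\xi$ onto $\WW'$. Its kernel $\mathbb S'\subset\WW$ satisfies $\mathbb S'\otimes\KK\simeq S_k^{(i)}$. It remains to see that $\mathbb S'$ is generated by a highest weight vector.

The numbers $\gamma^{(j)}_l$ are the same for $\WW$ and $\WW'$, except that $\gamma_k^{(i)}$ is $2k$ for $\WW$ and $2k-1$ for $\WW'$. So Lemma \ref{rel} (2) gives exactly one additional relation for $\WW'$. It says that an element
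$$H=H^{(i)}_{k,k}+\sum_{d<k}b_dH^{(i)}_{k,d}\qquad(b_d\in\A)$$
kills the highest weight vector. The vector $\xi'=H\xi\in\WW$ thus lies in $\mathbb S'$. Its weight is $2k\Lambda_i-k\alpha_i$, the highest weight of $S_k^{(i)}$.

Let $M=\WW/\U_\A\xi'$. Each fiber of $M$ satisfies the hypotheses of Proposition \ref{bound} for the data of $\WW'$. So its dimension is at most the rank of $\WW'$. The surjection $M\to\WW'$ splits over $\A$, hence all fibers of its kernel are zero, and $M\simeq\WW'$. Therefore $\mathbb S'=\U_\A\xi'\simeq\mathbb S_k^{(i)}$.\qed

\section{Proof of Theorem \ref{det}}\label{sdet}

\subsection{Preliminary results}

We first rewrite (\ref{defN}). Let $C(\zeta)$ be the matrix with entries $(\zeta^{B_{j,l}}-\zeta^{-B_{j,l}})/(\zeta^{r_j}-\zeta^{-r_j})$. Encode a monomial $m=\prod Y_{j,q^c}^{u_{j,c}}$ by the vector $u$ with entries $u_j=\sum_cu_{j,c}\zeta^c$, and put
$$\langle m,m'\rangle=\sum_{j,l}(\zeta^{r_j}-\zeta^{-r_j})\,u_j\,(C(\zeta)^{-1})_{j,l}\,\bar u'_l .$$
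As $u=w-C(\zeta)v$, we have
\begin{equation}\label{cocycle}
\N(m,m')=\langle m_0,m_0'\rangle-\langle m,m'\rangle.
\end{equation}
Moreover $\N$ is additive in each argument, and $\N_c(m',m)=-\N_{-c}(m,m')$. So for a monomial $m_1\cdots m_p$ of a tensor product,
\begin{equation}\label{leib}
D(m_1\cdots m_p)\doteq\prod_sD(m_s)\prod_{s<s'}\prod_{c\neq0}(1-q^c)^{\operatorname{sgn}(c)\N_c(m_s,m_{s'})}.
\end{equation}

We call a module, or a lattice, \emph{cyclic} if it is generated by a vector of highest weight. We write $M_z$ for the twist of $M$ in which an element of degree $d$ acts with an additional factor $z^d$.

\begin{lem}\label{generic}
Let $M$ and $M'$ be specializations over a field $\FF$ of two modules of the form $\WW_\bk$. Then $M\otimes M'_z$ is cyclic over $\FF(z)$.
\end{lem}

\begin{proof}
By Lemma \ref{rel} (1) and (U2), we have $M=\FF\B^-\xi$ and $M'=\FF\B^+\xi'$. Let $T$ be the submodule generated by $\xi\otimes\xi'$. Let $T_\infty\subset M\otimes M'$ be the space of values at $z=\infty$ of the elements of $T$ which are regular there. It has the same dimension as $T$. It is stable under the $\Delta(e_i^{(n)})$ and $\Delta(f_i^{(n)})$ for $i\in I$. It is also stable under
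$$\lim z^{-n}\Delta(e_0^{(n)})=k_0^n\otimes e_0^{(n)},\qquad\lim\Delta(f_0^{(n)})=f_0^{(n)}\otimes k_0^{-n}.$$
The $e_i^{(n)}$ with $i\in I$ and $n\geq1$ kill $\xi$. So the space $\{x'\mid\xi\otimes x'\in T_\infty\}$ is stable under all the $e_j^{(n)}$, $j\in\hat I$, and it equals $M'$. The space $\{x\mid x\otimes M'\subset T_\infty\}$ therefore contains $\xi$. It is stable under the $f_0^{(n)}$, and under the $f_i^{(n)}$ by induction on $n$. So it equals $M$.
\end{proof}

The next lemma is a form of a theorem of Chari \cite{Ch}. We give the short proof in order to fix the conventions.

\begin{lem}\label{order}
Over a finitely generated extension of $\KK$, let $W_s=W^{(i_s)}_{k_s,a_s}$ and $y_s=a_sq_{i_s}^{2k_s-2}$. Suppose that $y_s/y_{s'}\notin q_{i_{s'}}^2q^{\NN}$ for $s<s'$. Then $W_p\otimes\cdots\otimes W_1$ and $(W_1\otimes\cdots\otimes W_p)^*$ are cyclic.
\end{lem}

\begin{proof}
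The duals $W_s^*$ satisfy the same hypothesis. So it suffices to prove that a vector $x\in W_1\otimes\cdots\otimes W_p$ killed by all the $x^+_{j,r}$ has the highest weight. We may work over $\CC$ and suppose that $x$ is an eigenvector of the $h_{j,r}$. Its monomial is then dominant.

Modulo terms whose second factor has positive weight, we have $\Delta(x_{j,r}^+)=x^+_{j,r}\otimes1$ and $\Delta(h_{j,r})=h_{j,r}\otimes1+1\otimes h_{j,r}$ \cite{Da,Ch}. Take a non zero component of $x$ whose weight in $W_p$ is minimal. By induction on $p$, it is of the form $\xi\otimes x'$, where $\xi$ is the highest weight vector of the first $p-1$ factors. So the monomial of $x$ is $m_0m'$, with $m_0$ the monomial of $\xi$ and $m'\in W_p$.

Suppose that $m'$ is not the highest monomial of $W_p$. By Theorem \ref{her} (2) and the hypothesis, the part of $m_0m'$ with spectral parameters in $y_pq^\ZZ$ is right-negative in the sense of \cite{FM1}. So it is not dominant, a contradiction.
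\end{proof}

\begin{lem}[{see \cite[Section 6]{FM1}}]\label{rmat}
Let $W$, $W'$ be Kirillov-Reshetikhin modules with spectral parameters in $q^\ZZ$. Let $\check R:W'_z\otimes W\to W\otimes W'_z$ be the isomorphism over $\KK(z)$ which preserves the product of the highest weight vectors. Up to a factor in $\KK^*z^\ZZ$, its determinant on the weight space of weight $\mu$ is
$$\prod_{\substack{m\in W,\ m'\in W'\\ \omega(mm')=\mu}}\ \prod_{c\in\ZZ}(z-q^c)^{\N_c(m,m')}.$$
\end{lem}

\begin{proof}
Up to the flip and a scalar, $\check R^{-1}$ is the action of the universal $R$-matrix, which factors as $\mathcal R^+\mathcal R^0\mathcal R^-\mathcal K$ \cite{Da}. The factors $\mathcal R^\pm$ are unipotent, and $\mathcal K$ does not depend on $z$. On the product of the $l$-weight spaces of $m$ and $m'$, the only eigenvalue of $\mathcal R^0$ is
$$\exp\Big(-\sum_{n>0}\frac{z^{-n}}n\langle m,m'\rangle|_{\zeta=q^n}\Big),$$
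see \cite{FR}. We divide by its value for $(m_0,m_0')$ and use (\ref{cocycle}).
\end{proof}

\subsection{The determinant of a tensor product}

Fix integers $d_s$ and write $a_s=q^{d_s}z_s$, so that $R=\A[z_1^{\pm1},\dots,z_p^{\pm1}]$. Put $W_s=W^{(i_s)}_{k_s,q^{d_s}}$ and $b_s=d_s+2r_{i_s}(k_s-1)$. We say that the $W_s$ are \emph{close} if $b_s\leq b_{s'}+2r_{i_{s'}}$ for all $s,s'$. Let
$$n_c^{s,s'}(\mu)=\sum\N_c(m_s,m_{s'}),$$
where the sum is over the tuples $m_1\in W_1,\dots,m_p\in W_p$ of total weight $\mu$. Let $d^s(\mu)$ be the multiplicity of the weight $\mu$ in $\bigotimes_{s'\neq s}W_{s'}$. Let $G_{\bk,\mu}\in R$ be the determinant of the contravariant form on the weight space of weight $\mu$ of $\WW_\bk$.

\begin{prop}\label{prod}
We have
$$G_{\bk,\mu}\doteq\prod_s\prod_{\mu'}\big(G^{(i_s)}_{k_s,\mu'}\big)^{d^s(\mu-\mu')}\ \prod_{s<s'}\prod_{c\in\ZZ}(z_{s'}-q^cz_s)^{|n_c^{s,s'}(\mu)|}.$$
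If the $W_s$ are close, then $|n_c^{s,s'}(\mu)|=\operatorname{sgn}(c)\,n_c^{s,s'}(\mu)$ for $c\neq0$.
\end{prop}

\begin{proof}
The ring $R$ is factorial, so we compare the valuations at an irreducible element $\varpi$. Let $\OO=R_{(\varpi)}$. Let $V$ be $W_\bk$ or one of its factors, with highest weight vector $\xi$. Put $V^{\min}=\OO\U_\A\xi$, and let $V^{\max}$ be the dual lattice for the contravariant form. The valuation of the determinant in weight $\mu$ is the length of $(V^{\max}/V^{\min})_\mu$.

Let $\xi^*=(\xi,\cdot)\in V^*$. By (U3), $V^{\max}$ is the dual of the lattice $\OO\U_\A\xi^*\subset V^*$. The vector $\xi^*$ has lowest weight, so this lattice is cyclic by the braid group symmetry. Hence, among the $\U_\A$-stable lattices with top weight space $\OO\xi$, $V^{\min}$ is the one which is cyclic and $V^{\max}$ is the one whose dual in $V^*$ is cyclic. By Nakayama's lemma, cyclicity can be tested modulo $\varpi$.

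Suppose first that $\varpi\in\A$. The $z_s$ remain algebraically independent in the residue field. Apply Lemma \ref{generic} repeatedly, to the factors and to their duals. We find that $W_\bk^{\min}$ and $W_\bk^{\max}$ are the tensor products of the corresponding lattices of the factors. This gives the first product in the formula, and the second one is a unit of $\OO$.

Otherwise $\OO$ contains $\KK$. Order the factors so that the hypothesis of Lemma \ref{order} holds in the residue field; it suffices to sort the $y_s$ by increasing exponent in each class modulo $q^\ZZ$. Then the tensor product of the lattices $W_s\otimes\OO$ is the maximal lattice in this order, and the minimal lattice in the opposite order. The isomorphism from the second tensor product to the first is a product of matrices $\check R$, one for each pair. By Lemma \ref{rmat},
$$\val G_{\bk,\mu}=\sum_{s<s'}\pm\sum_cn_c^{s,s'}(\mu)\val(z_{s'}-q^cz_s),$$
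with the sign $+$ when $s$ comes before $s'$ in the chosen order. At most one term is non zero, and the left side is non negative. This proves the formula.

Finally let the $W_s$ be close and $\varpi=z_{s'}-q^cz_s$. If $c>0$ we may put $s$ before $s'$, and if $c<0$ we may put $s'$ before $s$. This gives the last statement.
\end{proof}

In each of the three terms of the $T$-system the factors are close. For the middle and right terms, the two numbers $b_s$ differ by $2r_i$. For a factor of $S_k^{(i)}$ at the node $j$, the definition gives $2r_ik-2r_j<b_s<2r_ik$.

\subsection{A linearized $Q$-system}

Fix an irreducible element of $\A$, with valuation $\val$. We must prove that the polynomials
$$E_k^{(i)}=e^{-k\Lambda_i}\Big(\sum_\mu\val(G^{(i)}_{k,\mu})\,e^\mu-\sum_{m\in W^{(i)}_{k,1}}\val(D(m))\,e^{\omega(m)}\Big)\in\ZZ[e^{-\alpha_j}]_{j\in I}$$
are zero. We have $E_0^{(i)}=0$. The expression is unchanged by a shift of the spectral parameter.

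\begin{lem}\label{rankone}
The polynomial $E_k^{(i)}$ contains no term $e^{-n\alpha_i}$ with $n\geq0$.
\end{lem}

\begin{proof}
Let $0\leq n\leq k$. By the proof of Lemma \ref{rel} (2), the weight space of weight $k\Lambda_i-n\alpha_i$ of $\WW^{(i)}_{k,1}$ is $\A f_i^{(n)}\xi$. So the determinant is the $q_i$-binomial coefficient of $k$ and $n$. For the unique monomial $m$ of this weight, $v_i=\sum_{c=1}^n\zeta^{r_i(2k+1-2c)}$. By (\ref{defN}), the part of positive degree of $\N(m,m)$ is $\sum_{c=1}^n(\zeta^{2r_i(k+1-c)}-\zeta^{2r_ic})$. Thus $D(m)$ is the same binomial coefficient, up to a unit.
\end{proof}

\begin{lem}\label{lin}
Let $E_s$ and $\Qc_s$ be the polynomials attached to the factors of $S_k^{(i)}$. Then
$$2E_k^{(i)}\Qc_k^{(i)}-E_{k+1}^{(i)}\Qc_{k-1}^{(i)}-E_{k-1}^{(i)}\Qc_{k+1}^{(i)}=e^{-k\alpha_i}\sum_sE_s\prod_{s'\neq s}\Qc_{s'}.$$
\end{lem}

\begin{proof}
Consider any close modules $W_1,\dots,W_p$. Let $G^*_\mu\in\A$ be obtained from $G_{\bk,\mu}$ by removing the factors $z_{s'}-z_s$ and setting all $z_s=1$. Proposition \ref{prod} and (\ref{leib}) give
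\begin{equation}\label{deriv}
\sum_\mu\val(G_\mu^*)\,e^\mu-\sum_{m\in W_1\otimes\cdots\otimes W_p}\val(D(m))\,e^{\omega(m)}=e^\lambda\sum_sE_s\prod_{s'\neq s}\Qc_{s'}.
\end{equation}
For the two outer terms of the $T$-system, the specialization at $z_s=1$ is simple over $\KK$, so no factor is removed. In these cases $G_\mu^*$ is the determinant $G_\mu(\WW')$ or $G_\mu(\mathbb S_k^{(i)})$ of the specialized module.

For the middle term put $z_1=1$ and $z_2=z$. By Theorem \ref{tsyst}, after a change of basis over $\A$, each weight space has a basis over $\A[z^{\pm1}]$ whose value at $z=1$ consists of lifts of a basis of $\WW'_\mu$ and of a basis of $(\mathbb S_k^{(i)})_\mu$. At $z=1$ the form is induced from that of $\WW'$. So, over the local ring $\KK[z]_{(z-1)}$, we can make the second part of the basis orthogonal to the first by a unipotent change which is the identity at $z=1$.

Let $(z-1)^n$ be the largest power which divides the form on the second part, in all weights. Dividing by it and setting $z=1$, we obtain the form on the $n$-th term of the Jantzen filtration. This is a non zero contravariant form on the simple module $S_k^{(i)}$, so it is $\eta$ times the normalized form for some $\eta\in\KK^*$. Therefore
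$$G^*_\mu\doteq G_\mu(\WW')\,G_\mu(\mathbb S_k^{(i)})\,\eta^{\dim(S_k^{(i)})_\mu}.$$

On the other hand, Theorem \ref{her} (1) splits the monomials of the middle term into those of the right term, which has the same highest monomial, and those of $S_k^{(i)}$. By (\ref{cocycle}), for $m\in S_k^{(i)}$ the values of $D(m)$ computed in the middle term and in $S_k^{(i)}$ differ by a factor independent of $m$. Apply (\ref{deriv}) to the three terms. We obtain the identity of the lemma, up to an additional term $c\,e^{-k\alpha_i}\prod_s\Qc_s$ with $c\in\ZZ$.

Now set $e^{-\alpha_j}=0$ for all $j\neq i$. The left side vanishes by Lemma \ref{rankone}. The factors of $S_k^{(i)}$ lie at nodes different from $i$, so each $E_s$ becomes $0$ and each $\Qc_s$ becomes $1$. Hence $c=0$.
\end{proof}

\subsection{End of the proof}

Let $E_k^{(i)}[\beta]$ be the coefficient of $e^{-\beta}$ in $E_k^{(i)}$.

\begin{lem}\label{growth}
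For fixed $i$ and $\beta$, the integers $E_k^{(i)}[\beta]$ are bounded on an infinite set of values of $k$.
\end{lem}

\begin{proof}
By Theorem \ref{her} (3), the number of monomials of weight $\mu_k=k\Lambda_i-\beta$ in $W^{(i)}_{k,1}$ is bounded. We have $(\zeta^{r_i}-\zeta^{-r_i})w_i=\zeta^{r_i(2k-1)}-\zeta^{-r_i}$. So the sum of the absolute values of the coefficients of $\N(m,m)$ is bounded in terms of $\beta$. As $1-q^c$ is square free, $\val D(m)$ is bounded. It remains to bound $\val G^{(i)}_{k,\mu_k}\geq0$ from above.

Let $u,u'$ run over the products of the $x_{j,r}$ of weight $-\beta$. The Cartan current of color $i$ acts on $\xi$ by the expansions of $q_i^k(1-q_i^{-1}x)/(1-q_i^{2k-1}x)$. So $(u\xi,u'\xi)$ is the value at $y=q_i^k$ of an element of $\KK[y^{\pm1}]$ which does not depend on $k$. The rank of the resulting matrix at $y=q_i^k$ is the dimension of the weight space. Hence its generic rank is finite. Let $f(y)$ be a non zero minor of maximal size. For large $k$ we have $f(q_i^k)\neq0$, and the size of the minor is the dimension of the weight space. Then $G^{(i)}_{k,\mu_k}$ divides $f(q_i^k)$ in $\A$.

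Write $f=\sum_{s=1}^db_sy^{n_s}$, with distinct $n_s$ and $b_s\neq0$. Let $\delta$ be the Vandermonde determinant of the $q_i^{n_s}$. By Cramer's rule, $\delta b_1$ is an $\A$-linear combination of $f(q_i^k),\dots,f(q_i^{k+d-1})$. So among any $d$ consecutive values of $k$, one satisfies $\val f(q_i^k)\leq\val(\delta b_1)$.
\end{proof}

Suppose that some coefficient $E_k^{(i)}[\beta]$ is non zero, and choose one with $\beta$ of minimal height. For this $i$ and any $k\geq1$, take the coefficient of $e^{-\beta}$ in Lemma \ref{lin}. By minimality,
$$2E_k^{(i)}[\beta]-E^{(i)}_{k+1}[\beta]-E^{(i)}_{k-1}[\beta]=0.$$
As $E_0^{(i)}=0$, we get $E_k^{(i)}[\beta]=kE_1^{(i)}[\beta]$ for all $k$. Lemma \ref{growth} forces all these numbers to vanish, a contradiction. This holds for every irreducible element of $\A$, so Theorem \ref{det} is proved.\qed

\section{Formulas at roots of unity}\label{sform}

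Put $H=2r_i(k-1)+r^\vee h^\vee$.

\begin{lem}\label{top}
Let $m\in W^{(i)}_{k,1}$. Then $\N_c(m,m)=0$ if $c$ is odd or $c>H$, and $\N_H(m,m)\geq0$. If $i=i^*$ and $k\geq2$, then $\N_H(m,m)=1$ for some $m$.
\end{lem}

\begin{proof}
The monomial $m$ is a product of monomials of the fundamental representations $W^{(i)}_{1,q_i^{2s}}$, $0\leq s<k$.

The Dynkin diagram is a tree, so we can choose $p_j\in\ZZ/2\ZZ$ with $p_i=r_i$ and $p_j-p_l=B_{j,l}$ for adjacent nodes. The highest monomials of these representations, and the $A_{j,q^c}$ with $c\equiv p_j$, involve only variables $Y_{l,q^d}$ with $d+r_l\equiv p_l$. By the Frenkel-Mukhin algorithm \cite{FM1}, $v_{j,c}\neq0$ therefore implies $c\equiv p_j$. So all exponents in (\ref{defN}) are even.

By \cite[Section 6]{FM1}, the lowest monomial of $W^{(i)}_{1,1}$ is $Y^{-1}_{i^*,q^{r^\vee h^\vee}}$. Its monomials other than the highest and the lowest involve only variables $Y_{j,q^d}$ with $0<d<r^\vee h^\vee$. The extreme variables of $A_{j,q^c}$ are the $Y_{j,q^{c\pm r_j}}$. It follows that for $m$, $v_{j,c}\neq0$ implies
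$$r_j\leq c\leq H-r_j.$$
Equality on the left forces $j=i$, equality on the right forces $j=i^*$, and in both cases $v_{j,c}=1$. For $j\neq l$ we have $|B_{j,l}|<r_j+r_l$. So by (\ref{defN}) the degree of $\N(m,m)$ is at most $H$, and
$$\N_H(m,m)=v_{i,H-r_i}\,(1-v_{i,r_i})\geq0.$$
By Theorem \ref{her} (3), $W^{(i)}_{k,1}$ contains the product of $m^{(i)}_{k-1,1}$ and of the lowest monomial of $W^{(i)}_{1,q_i^{2k-2}}$. If $i=i^*$ and $k\geq2$, this monomial has $v_{i,H-r_i}=1$ and $v_{i,r_i}=0$.
\end{proof}

\subsection{Proof of Corollary \ref{crit}}

Let $\Phi_n$ be the cyclotomic polynomial. By Theorem \ref{det} and Lemma \ref{top},
\begin{equation}\label{cyclo}
\prod_\mu G^{(i)}_{k,\mu}\doteq\prod_{1\leq n\leq H/2}\Phi_n(q^2)^{\Theta_k^{(i)}(n)}.
\end{equation}
The left side lies in $\A$, so the exponents are non negative. The module $\WW^{(i)}_{k,1}\otimes\FF$ is simple if and only if this product does not vanish at $\eps$. In characteristic $0$, $\Phi_n(\eps^2)=0$ exactly for $n=\ell$. In characteristic $p$, it vanishes exactly for $n=\ell p^c$ with $c\geq0$.\qed

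\medskip

In characteristic $0$, the same computation weight by weight gives a sum formula for the Jantzen filtration $W^0\supset W^1\supset\cdots$ of the specialization at $\eps$:
$$\sum_{n\geq1}\chi(W^n)=\sum_{m\in W^{(i)}_{k,1}}\Big(\sum_{c\geq1}\N_{2c\ell}(m,m)\Big)e^{\omega(m)}.$$

\subsection{Proof of Corollary \ref{range}}

Statement (1) follows from (\ref{cyclo}). Under the hypotheses of (2), Lemma \ref{top} gives $\Theta_k^{(i)}(H/2)>0$.

In (3), the condition is sufficient by (1). For the converse, let $J$ be a connected subdiagram containing $i$. The weight spaces of $\WW_{k,1}^{(i)}$ whose weights lie in $k\Lambda_i-\sum_{j\in J}\NN\alpha_j$ form the analogous module for $J$, with the same contravariant form. So the conjecture fails for $\Glie$ whenever it fails for $J$.

Suppose that $r_i=1$ and that $i$ is self-dual in $J$. Let $\kappa$ be the value of $r^\vee h^\vee/2$ for $J$:
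$$\begin{array}{c|ccccccccc}
J&A_{2n-1}&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
\kappa&n&2n-1&n+1&n-1&6&9&15&9&6
\end{array}$$
By (2), applied with $2\leq k\leq L$, the conjecture fails for each $\ell$ between $\kappa+1$ and $\kappa+L-1$. For any $\Glie$, the values of $\kappa$ given by such subdiagrams start at $1$ and end at $\lfloor r^\vee h^\vee/2\rfloor$. Two consecutive values differ by at most $6\leq L-1$. So these intervals cover all $\ell$ with $2\leq\ell<L+\lfloor r^\vee h^\vee/2\rfloor$.\qed

\subsection{Example}

Let $\Glie$ be of type $D_4$, with central node $2$. The module $W^{(2)}_{1,1}$ has dimension $29$. Its monomials of weight $0$ are $Y_{2,q^2}Y_{2,q^4}^{-1}$, with multiplicity $2$, and the $Y_{j,q}Y_{j,q^5}^{-1}$ for the three outer nodes $j$. Formula (\ref{defN}) gives $D(m)=1-q^2$ for the first one and $D(m)=1+q^2$ for the others. Thus
$$G^{(2)}_{1,0}\doteq(1-q^2)^2(1+q^2)^3.$$
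The other weights are extremal, and their determinants are units. So over any field, the simple module $L_1^{(2)}(\eps)$ has dimension $29$ if and only if $\eps^4\neq1$.

\end{document}
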